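\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[A short proof of first order rigidity]{A short proof of first order rigidity for non-uniform higher rank arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

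\begin{document}

\begin{abstract}
Avni, Lubotzky and Meiri proved that a group commensurable to an irreducible non-uniform higher-rank lattice in characteristic zero is determined, among finitely generated groups, by its first order theory. We give a short proof, based on a single commutator with an element in the intersection of two parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Avni, Lubotzky and Meiri \cite{ALM}, according to which groups such as $\SL_3(\Z)$, $\SL_2(\Z[\sqrt2])$ and $\SL_2(\Z[1/p])$ can be recognized among all finitely generated groups by their first order theories.

We use the terminology of \cite{ALM}. Let $\mathbf G$ be a finite product of non-compact groups $G_i(F_i)$, where $G_i$ is a connected simple algebraic group over a local field $F_i$ of characteristic zero, and assume that $\sum\rank_{F_i}G_i\ge2$. A \emph{higher-rank lattice} is a discrete subgroup of finite covolume in such a group. It is \emph{non-uniform} if it is not cocompact, and \emph{irreducible} if it is dense modulo every non-compact normal subgroup of $\mathbf G$. Two groups are \emph{abstractly commensurable} if a finite index subgroup of one is isomorphic to a finite index subgroup of the other.

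\begin{definition}
Groups that satisfy the same first order sentences are called \emph{elementarily equivalent}. A finitely generated group $\Phi$ is \emph{first order rigid} if, up to isomorphism, it is the only finitely generated group elementarily equivalent to $\Phi$.
\end{definition}

Non-abelian free groups of finite rank are lattices in $\SL_2(\mathbb R)$. By the work of Sela \cite{Sel} and Kharlampovich--Myasnikov \cite{KM}, they are all elementarily equivalent, so none of them is first order rigid. Higher rank is different.

\begin{theorem}[{\cite[Theorem 1.3]{ALM}}]\label{thm:main}
Let $\Phi$ be abstractly commensurable to an irreducible non-uniform higher-rank lattice. Then $\Phi$ is first order rigid.
\end{theorem}

The main difficulty is to reach a non-trivial element of a fixed abelian subgroup by multiplying boundedly many conjugates of a given element and its inverse. Let $\Gamma$ be the lattice, viewed as an arithmetic subgroup of an algebraic group $G$, and let $P$ be a maximal rational parabolic subgroup with unipotent radical $U$. In \cite[Theorem 5.1]{ALM}, the difficulty is overcome by showing that such products fill a whole finite index subgroup of $\Gamma\cap U$. The argument is that of Raghunathan \cite{Rag}, and it quotes two of his results: one on the group generated by a certain family of elements of $P$, and one on the action of that group on $U$.

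We use neither result, because a single non-trivial element can be found directly. For $g\in\Gamma$, the group $\Gamma\cap P\cap g^{-1}Pg$ is infinite, since the rank is at least two. On the other hand, if $g$ lies in a suitable Zariski open set, then only finitely many elements of $P$ commute with $g$. So for some $x\in\Gamma\cap P\cap g^{-1}Pg$,
\[
1\neq (gxg^{-1})x^{-1}\in P.
\]
A few commutators with elements of $\Gamma\cap U$ then lead to the center of $U$.

\begin{remark}
The model-theoretic reduction in Section \ref{sec:criterion}, by a retraction and a divisibility argument, is a condensed version of \cite[\S3]{ALM}. It incorporates the easy direction of a criterion of Oger and Sabbagh \cite{OS}. The commutator above appears, in Bruhat coordinates, in \cite{Rag} and \cite[\S5]{ALM}; the simplification lies in using only one such element, and in the proof that it is non-trivial. Extracting unipotents by commutators is a classical device (see \cite{Bre,SS}), and so is using higher rank to find infinitely many integral points in a Levi subgroup (see \cite{Rag,Ven}).
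\end{remark}

\begin{remark}
Like \cite{ALM}, we rely on Margulis's arithmeticity and superrigidity theorems. Everything else that we quote is basic theory of linear, algebraic and arithmetic groups. In particular, Jordan's theorem, the Tits alternative and finiteness of cohomological dimension are no longer needed. Section \ref{sec:test} shortens the covolume argument of \cite[\S4]{ALM}. Part of that saving comes merely from quoting superrigidity over number fields instead of local fields. The rest comes from replacing an endomorphism by a power that is virtually a conjugation.
\end{remark}

\begin{remark}
For some of these groups, longer arguments give the stronger conclusion of bi-interpretability with the ring $\Z$. See Avni--Meiri \cite{AM} for centerless congruence subgroups and Segal--Tent \cite{ST} for Chevalley groups. Theorem \ref{thm:main} is not a formal consequence of such results, since first order rigidity is not a commensurability invariant \cite[\S6]{ALM}.
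\end{remark}

In Section \ref{sec:prelim} we define test sets and Brenner subgroups and describe the arithmetic setting. Section \ref{sec:criterion} shows that a finitely presented linear group which has both is first order rigid. We construct a test set in Section \ref{sec:test} and a Brenner subgroup in Section \ref{sec:brenner}, where the proof of Theorem \ref{thm:main} is completed.

\section{Preliminaries}\label{sec:prelim}

We start with a standard consequence of Hilbert's basis theorem.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ and $\Lambda$ be elementarily equivalent finitely generated groups, with $\Phi$ linear. If a tuple $\vec a$ in one of them satisfies a formula $\theta$ without parameters, then some homomorphism to the other group takes $\vec a$ to a tuple that satisfies $\theta$. Moreover, $\Lambda$ is residually finite.
\end{lemma}

\begin{proof}
Let $\vec s$ be a finite generating tuple of the group that contains $\vec a$. Write $\vec a=\vec w(\vec s)$ for a tuple of words $\vec w$, and let $R$ be the system of all relations satisfied by $\vec s$. Since $\Phi$ is linear, a finite subsystem $R_0$ has the same solutions in $\Phi$ as $R$. That $R_0$ implies a given relation is expressed by a sentence, so $R_0$ and $R$ also have the same solutions in $\Lambda$. The sentence
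\[
\exists\vec x\ \bigl(R_0(\vec x)\wedge\theta(\vec w(\vec x))\bigr)
\]
is witnessed by $\vec s$, so it has a witness $\vec t$ in the other group. Then $\vec s\mapsto\vec t$ defines the required homomorphism.

Taking $\theta$ to be $x\ne1$, we see that homomorphisms to $\Phi$ separate the points of $\Lambda$. The last claim follows, since finitely generated linear groups are residually finite \cite{Mal}.
\end{proof}

\begin{notation}
We write $[x,y]=xyx^{-1}y^{-1}$. If $A$ is an abelian group, $A^m$ is its subgroup of $m$-th powers. For an element $h$ of a group $\Sigma$, let $B^\Sigma_n(h)$ be the set of products of at most $n$ conjugates of $h^{\pm1}$ in $\Sigma$. If $y\in B_n^\Sigma(h)$, then $B^\Sigma_m(y)\subseteq B^\Sigma_{mn}(h)$, and $[y,x]\in B^\Sigma_{2n}(h)$ for every $x\in\Sigma$.
\end{notation}

The next two notions play the roles of primeness and of the Brenner property in \cite{ALM}.

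\begin{definition}
A \emph{test set} in a group $\Phi$ is a finite subset $E\subseteq\Phi\smallsetminus\{1\}$ such that every endomorphism of $\Phi$ whose kernel is disjoint from $E$ is an automorphism.
\end{definition}

\begin{definition}\label{def:brenner}
An abelian subgroup $A$ of a group $\Phi$ is a \emph{Brenner subgroup} if
\begin{enumerate}
\item $A$ is the centralizer of a finite subset of $\Phi$;
\item $A/A^m$ is finite for every $m\ge1$;
\item\label{cond:reach} for some $n$, we have $B_n^\Phi(h)\cap A\neq\{1\}$ for all but finitely many $h\in\Phi$.
\end{enumerate}
\end{definition}

\begin{notation}\label{not:setting}
Let $\Phi$ be as in Theorem \ref{thm:main}. By the arithmeticity theorem \cite[Chapter IX]{Mar}, $\Phi$ is abstractly commensurable to a group $G(O_S)$. Here $k$ is a number field, $S$ is a finite set of places that includes the archimedean ones, $O_S$ is the ring of $S$-integers, and $G\subseteq\GL_d$ is a connected absolutely simple $k$-group with
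\[
\sum_{v\in S}\rank_{k_v}G\geq2 .
\]
Isogenies take $S$-arithmetic subgroups to $S$-arithmetic subgroups \cite[Theorem 5.9]{PR}, so we may take $G$ adjoint. We identify algebraic groups with their points over $\overline k$.

The group $G(O_S)$ is a finitely presented lattice in $G_S=\prod_{v\in S}G(k_v)$ \cite[Theorems 5.7 and 5.11]{PR}, and it is Zariski dense in $G$ by Borel's density theorem. Godement's criterion \cite[Theorem 5.7]{PR} states that, for a connected reductive $k$-group $M$, the quotient $M_S/M(O_S)$ is compact if and only if $M$ is $k$-anisotropic. As our lattice is non-uniform, $G$ is $k$-isotropic.

Using Selberg's lemma, fix a torsion-free normal subgroup $\Gamma$ of finite index in $\Phi$, together with an identification of $\Gamma$ with a finite index subgroup of $G(O_S)$. Then $\Phi$ is finitely presented, and inducing from $\Gamma$ shows that it is linear. The group $\Gamma$ is Zariski dense in $G$, so it has trivial center. Hence the centralizer $C_\Phi(\Gamma)$ is finite.
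\end{notation}

\section{A test set and a Brenner subgroup give first order rigidity}\label{sec:criterion}

Recall that an embedding of groups is \emph{elementary} if it preserves the truth of all first order formulas with parameters.

\begin{proposition}\label{prop:retract}
Let $\Phi$ be a finitely presented linear group with a test set $E$, and let $\Lambda$ be a finitely generated group elementarily equivalent to $\Phi$. There are an elementary embedding $i:\Phi\to\Lambda$ and a homomorphism $r:\Lambda\to\Phi$ such that $r\circ i$ is the identity.
\end{proposition}

\begin{proof}
Fix a finite presentation of $\Phi$ with generators $\vec g$, and write the elements of $E$ as words in $\vec g$. Let $\theta(\vec x)$ say that $\vec x$ satisfies the defining relations and that none of these words is trivial at $\vec x$. In $\Phi$, this formula defines the $\Aut(\Phi)$-orbit of $\vec g$.

Applying Lemma \ref{lem:transfer} twice, we get $i:\Phi\to\Lambda$ and $r_0:\Lambda\to\Phi$ such that $i(\vec g)$ and $r_0(i(\vec g))$ satisfy $\theta$. Thus $r_0\circ i$ is an automorphism, and we put $r=(r_0\circ i)^{-1}\circ r_0$. If $\vec g$ satisfies a formula $\varphi$, then $\forall\vec x\,(\theta(\vec x)\to\varphi(\vec x))$ is true in $\Phi$ and hence in $\Lambda$, so $i(\vec g)$ satisfies $\varphi$. Since $\vec g$ generates $\Phi$, the map $i$ is elementary.
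\end{proof}

\begin{theorem}\label{thm:criterion}
A finitely presented linear group $\Phi$ that has a test set and a Brenner subgroup is first order rigid.
\end{theorem}

\begin{proof}
Let $\Lambda$, $i$ and $r$ be as in Proposition \ref{prop:retract}, and identify $\Phi$ with $i(\Phi)$. We must show that $\Delta=\ker r$ is trivial. Let $A=C_\Phi(Y)$ be a Brenner subgroup, with $Y$ finite, and put $\widehat A=C_\Lambda(Y)$. Then $r(\widehat A)\subseteq A\subseteq\widehat A$, and $\widehat A$ is abelian because the embedding is elementary.

We claim that $\widehat A\cap\Delta=\{1\}$. Let $\delta\in\widehat A\cap\Delta$ and $m\geq1$. That a given finite list represents all cosets of $A^m$ in $A$ is a first order statement about the list and $Y$. Hence $\delta=ab^m$ for some $a\in A$ and $b\in\widehat A$. Applying $r$ gives $a=r(b)^{-m}$, so $\delta=(r(b)^{-1}b)^m$. Being an $m$-th power for every $m$, the element $\delta$ is trivial in every finite quotient of $\Lambda$. By Lemma \ref{lem:transfer}, $\delta=1$.

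Condition \eqref{cond:reach} of Definition \ref{def:brenner} is a first order statement about $Y$ and the finitely many exceptional elements. So $B_n^\Lambda(h)\cap\widehat A\ne\{1\}$ for every $h\in\Lambda\smallsetminus\Phi$. A non-trivial $h\in\Delta$ would lie outside $\Phi$ and satisfy $B^\Lambda_n(h)\subseteq\Delta$, contradicting the claim.
\end{proof}

\section{Higher-rank lattices have test sets}\label{sec:test}

From now on we use Notation \ref{not:setting}.

\begin{theorem}\label{thm:test}
The group $\Phi$ has a test set.
\end{theorem}

Let $\widetilde G$ be the simply connected cover of $G$, and let $H=\Res_{k/\Q}G$ and $\widetilde H=\Res_{k/\Q}\widetilde G$ be the restrictions of scalars. We use superrigidity in the following form.

\begin{theorem}[{\cite[Chapter VIII, Theorem B]{Mar}}]\label{thm:super}
Every homomorphism from an $S$-arithmetic subgroup of $\widetilde G(k)=\widetilde H(\Q)$ to the rational points of a linear algebraic $\Q$-group $H'$ agrees, on a finite index subgroup, with a morphism of algebraic groups $\widetilde H\to H'$ defined over $\Q$.
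\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Put $e=[\Phi:\Gamma]$, choose $1\ne\gamma\in\Gamma$, and let $E$ consist of $\gamma^e$ and the non-trivial elements of $C_\Phi(\Gamma)$. Let $\rho$ be an endomorphism of $\Phi$ whose kernel is disjoint from $E$. Then $\rho(\gamma)^e$ is a non-trivial element of the torsion-free group $\Gamma$, so $\rho$ has infinite image.

Restrict $\rho$ to $\Gamma\cap\rho^{-1}(\Gamma)$ and pull it back to $\widetilde G(k)$. Theorem \ref{thm:super} gives a non-trivial $\Q$-morphism $\widetilde H\to H$. Since $\widetilde H$ is almost $\Q$-simple and $H$ is its adjoint group, this morphism is onto and its kernel is the center. It therefore induces a $\Q$-automorphism $\alpha$ of $H$, which agrees with $\rho$ on a finite index subgroup $\Gamma_1$ of $\Gamma\cap\rho^{-1}(\Gamma)$. In particular $\ker\rho$ is finite, so it meets $\Gamma$ trivially. As both subgroups are normal, $\ker\rho\subseteq C_\Phi(\Gamma)$. By the choice of $E$, the map $\rho$ is injective.

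The adjoint semisimple group $H$ has a finite outer automorphism group, so some power $\alpha^m$, $m\geq 1$, is conjugation by an element $c\in H(\Q)=G(k)$. The finite index subgroup $\Gamma_2=\bigcap_{j=0}^{m-1}\rho^{-j}(\Gamma_1)$ satisfies
\[
\rho^m(\Gamma_2)=c\,\Gamma_2c^{-1}\subseteq\Gamma .
\]
Since $G_S$ is unimodular, the conjugate lattices $\Gamma_2$ and $\rho^m(\Gamma_2)$ have the same covolume, and hence the same index in $\Gamma$. Therefore
\[
[\Phi:\rho^m(\Gamma_2)]=[\Phi:\Gamma_2]=[\rho^m(\Phi):\rho^m(\Gamma_2)].
\]
So $\rho^m$ is onto, and hence so is $\rho$.
\end{proof}

\section{Brenner subgroups in non-uniform lattices}\label{sec:brenner}

Since $G$ is $k$-isotropic, it has a maximal proper parabolic $k$-subgroup $P$. Let $U$ be the unipotent radical of $P$. The group $\Gamma\cap U$ is Zariski dense in $U$, as is any $S$-arithmetic subgroup of a unipotent group.

\begin{theorem}\label{thm:unipotent}
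There is an $n$ such that, for every $1\ne h\in\Gamma$, the set $B_n^\Gamma(h)$ contains a non-trivial element of the center $Z(U)$.
\end{theorem}

We need two lemmas. The rank assumption is used in the first.

\begin{lemma}\label{lem:infinite}
For every $g\in G(k)$, the group $\Gamma\cap P\cap g^{-1}Pg$ is infinite.
\end{lemma}

\begin{proof}
It suffices to find a $k$-subgroup of $Q=P\cap g^{-1}Pg$ with infinitely many $S$-integral points. Like any intersection of two parabolic $k$-subgroups, $Q$ contains the centralizer of a maximal $k$-split torus $T$ of $G$ \cite[Proposition 20.7]{Bor}. Note that $T\neq\{1\}$.

If $|S|\geq2$, then $T(O_S)$ is infinite by Dirichlet's unit theorem.

If $\dim T\ge2$, then the parabolic $k$-subgroups $P$ and $g^{-1}Pg$ are not minimal. The Lie algebra of each thus contains the root spaces of more than half of the roots of $T$, so they have a root space in common. Exponentiating a $k$-rational line in it gives a $k$-subgroup of $Q$ isomorphic to the additive group.

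In the remaining case, $S=\{v\}$ and $\dim T=1$. The group $C_G(T)$ is an almost direct product of $T$ and a connected reductive $k$-anisotropic group $M$. It contains a maximal $k_v$-split torus of $G$, so $\rank_{k_v}M=\rank_{k_v}G-1\geq1$ and $M(k_v)$ is not compact. By Godement's criterion, $M(O_S)$ is cocompact in $M(k_v)$, so it is infinite.
\end{proof}

The second lemma is a statement over $\overline k$. Its first part is well known.

\begin{lemma}\label{lem:centralizer}
The following hold.
\begin{enumerate}
\item\label{part:U} $C_G(U)=Z(U)$.
\item\label{part:generic} There is a non-empty Zariski open set $\Omega\subseteq G$ such that $C_P(g)$ is finite for all $g\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=LU$ be a Levi decomposition, and let $U^-$ be the unipotent radical of the opposite parabolic subgroup containing $L$. The representations of $L$ on $\Lie U$ and $\Lie U^-$ are dual under the Killing form, so they have the same kernel. This kernel centralizes $U$ and $U^-$, which generate the centerless group $G$. Hence both representations are faithful.

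\eqref{part:U} The group $C_G(U)$ is a normal subgroup of $N_G(U)=P$. If $lu\in C_G(U)$, with $l\in L$ and $u\in U$, then $l$ acts on $\Lie U$ as $u^{-1}$ does, so $l$ is unipotent. The image of $C_G(U)$ in the reductive group $L$ is thus a normal unipotent subgroup, and is trivial.

\eqref{part:generic} Let $\Omega$ be the set of $g\in G$ for which $\Ad(g)-1$ is injective on $\Lie P$. It is open. For $g\in\Omega$, the Lie algebra of $C_P(g)$ is zero, so $C_P(g)$ is finite. It remains to exhibit one element of $\Omega$.

Let $D$ be a maximal torus of $L$. Choose $X\in\Lie U^-$ with a non-zero component in each root space of $D$ in $\Lie U^-$, and put $w=\exp X$. If $t\in D$ and $w^{-1}tw\in P$, then
\[
w^{-1}twt^{-1}\in U^-\cap P=\{1\}.
\]
So $t$ fixes $X$, hence acts trivially on $\Lie U^-$, and hence $t=1$. Thus the maximal torus $D'=w^{-1}Dw$ of $G$ meets $P$ trivially. As the characteristic is zero, $\Lie D'\cap\Lie P=0$. For a regular element $g\in D'$, the fixed space of $\Ad(g)$ is $\Lie D'$, so $g\in\Omega$.
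\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Let $W_j$ be the set of $h\in G$ such that some product of at most $j$ elements $\gamma h^{\pm1}\gamma^{-1}$, with $\gamma\in\Gamma$, lies in $\Omega$. The $W_j$ form an ascending chain of Zariski open sets, so the chain stabilizes at some $W_N$. If $h\neq1$, the Zariski closure of the group generated by the $\Gamma$-conjugates of $h$ is normalized by $\Gamma$, hence by $G$, and so equals $G$. This group therefore meets $\Omega$. It follows that $W_N$ contains $G\smallsetminus\{1\}$.

Now let $1\neq h\in\Gamma$, and choose $g\in B_N^\Gamma(h)\cap\Omega$. By Lemmas \ref{lem:infinite} and \ref{lem:centralizer}\eqref{part:generic}, some $x\in\Gamma\cap P\cap g^{-1}Pg$ does not commute with $g$. Then
\[
y_0=[g,x]=(gxg^{-1})x^{-1}
\]
is a non-trivial element of $B_{2N}^\Gamma(h)\cap P$.

As long as $y_j$ does not centralize $\Gamma\cap U$, choose $u_j\in\Gamma\cap U$ such that $y_{j+1}=[y_j,u_j]$ is non-trivial. We have $y_1\in U$, $y_2\in[U,U]$, and so on down the lower central series. So the process stops at some $j\leq s$, where $s$ is the nilpotency class of $U$. The last element $y_j\neq 1$ centralizes $\Gamma\cap U$, hence $U$, and lies in $Z(U)$ by Lemma \ref{lem:centralizer}\eqref{part:U}. Thus we can take $n=2^{s+1}N$.
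\end{proof}

\begin{corollary}\label{cor:brenner}
The center $A$ of $C=C_\Phi(\Gamma\cap U)$ is a Brenner subgroup of $\Phi$.
\end{corollary}

\begin{proof}
We check the three conditions of Definition \ref{def:brenner}.

(1) The group $A$ is the centralizer of $C\cup(\Gamma\cap U)$. Since $\Phi$ is linear, this set can be replaced by a finite subset with the same linear span.

(2) Put $V=\Gamma\cap Z(U)$. By Lemma \ref{lem:centralizer}\eqref{part:U}, $C\cap\Gamma=V$, and $V$ is central in $C$ because $V\subseteq\Gamma\cap U$. So $V$ is a finite index subgroup of $A$. The logarithm embeds $V$ in some $\Q^\ell$, so its finitely generated subgroups need at most $\ell$ generators. Hence $|V/V^m|\leq m^\ell$, and $A/A^m$ is finite.

(3) If $h$ lies outside the finite set $C_\Phi(\Gamma)$, then $1\neq[h,\gamma]\in\Gamma$ for some $\gamma\in\Gamma$. By Theorem \ref{thm:unipotent}, $B_{2n}^\Phi(h)$ contains a non-trivial element of $V$.
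\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Phi$ is finitely presented and linear. It has a test set by Theorem \ref{thm:test} and a Brenner subgroup by Corollary \ref{cor:brenner}, so Theorem \ref{thm:criterion} applies.
\end{proof}

\end{document}
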